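\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{{\mathbb E}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\sig}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\qv}[1]{\langle #1\rangle}

\begin{document}
\title[Sharp functional CLT rates]{Sharp rates in the functional CLT for mixing triangular arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

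\begin{abstract}
We find the best power of the standard deviation $\sig_n$ in the L\'evy--Prokhorov rate of the functional CLT for mixing triangular arrays whose variance may grow arbitrarily slowly. Suppose that the array is uniformly bounded and that $\phi(m_0)<1$ for some $m_0$. If its $\al$-, $\rho$- or $\phi$-mixing coefficients are $O(m^{-a})$, where $a>0$ is arbitrary, then up to logarithmic factors the rate is $\sig_n^{-2a/(2a+3)}$, $\sig_n^{-4a/(4a+3)}$ or $\sig_n^{-\min(2a,1)}$, respectively. None of these exponents can be improved. In the $\phi$-mixing case with $a>1/2$ we obtain $O(\sig_n^{-1}\ln\sig_n)$, which is the exact order for independent signs. We also treat unbounded summands, non-uniformly mixing arrays and contracting Markov chains.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Rates in the functional CLT}
Let $\{\xi_{j,n}:1\le j\le n\}$ be a triangular array of centered, square integrable random variables. Put $S_{k,n}=\sum_{j\le k}\xi_{j,n}$, $\sig_{k,n}^2=\Var(S_{k,n})$, $\sig_n=\sig_{n,n}$ and
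\[
W_n(t)=\sig_n^{-1}S_{v_n(t),n},\qquad v_n(t)=\min\{k\ge1:\sig_{k,n}^2\ge t\sig_n^2\},\qquad t\in[0,1].
\]
We study the L\'evy--Prokhorov distance $d_P(W_n,B)$, for the uniform norm, between the laws of $W_n$ and of a standard Brownian motion $B$. For independent summands the problem was solved by Borovkov \cite{Bor}, Koml\'os, Major and Tusn\'ady \cite{KMT} and Sakhanenko \cite{Sa}. The optimal rate is $\sig_n^{-1}\ln\sig_n$ for bounded variables, and the optimal exponent of $\sig_n^{-1}$ is $(q-2)/(q+1)$ for iid variables with $q$ moments.

Hafouta \cite{H} obtained rates for mixing arrays with no condition on the growth of $\sig_n$. For uniformly bounded arrays with $\phi(m_0)<1/2$ and $\sum_m\al(m)^{1/p-1/q}<\infty$ for some $q>p>2$, his main theorem gives $O(\sig_n^{-w})$ with an exponent $w<1/4$ that tends to $1/4$ as $p\to\infty$. For Markov chains the limiting exponent is $1/2$. The same limit $1/2$ appears in the results of Grama, Le Page and Peign\'e \cite{GLP} for sequences with linearly growing variance, and in those of Liu and Wang \cite{LW} and Fleming-V\'azquez and Wang \cite{FW} for sequential dynamical systems.

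More is known under stationarity. Utev \cite{Ut} reached the exponent of the independent case for $2<q<5$ and sufficiently fast $\phi$-mixing (see \cite{Mu} for non-stationary extensions). Strong approximations under $\al$-mixing and related conditions are given in \cite{MR12,DMR}, and Merlev\`ede and Rio \cite{MR15} obtained a logarithmic error for bounded functions of geometrically ergodic Markov chains. For stationary functions of iid innovations the optimal error $o(n^{1/q})$ is due to Berkes, Liu and Wu \cite{BLW}. Recently Li and Wu \cite{LiWu} found the critical decay of the physical dependence measure for that error. Mixing conditions, however, do not provide such innovations.

In this paper we determine the true exponent in the setting of \cite{H}. For uniformly bounded arrays with $\phi(m_0)<1$ and $\al(m)=O(m^{-a})$ we prove that
\[
d_P(W_n,B)=O\big(\sig_n^{-\frac{2a}{2a+3}}\ln^6\sig_n\big),
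\]
and that the exponent is optimal for every $a>0$. For such decay the results of \cite{H} need $a>2$. The new exponent exceeds $1/4$ once $a>1/2$, exceeds $1/2$ once $a>3/2$, and tends to $1$. We also find the optimal exponents under $\rho$- and $\phi$-mixing and with finitely many moments. If $\phi(m)=O(m^{-a})$ with $a>1/2$, we get the rate of the independent case,
\[
d_P(W_n,B)=O(\sig_n^{-1}\ln\sig_n),
\]
and the threshold $1/2$ cannot be lowered. In particular, the mixing coefficients need not be summable. Finally, under the general non-uniform hypotheses of the main theorem of \cite{H}, we raise its exponent to $(p-2)/(p+1)$.

\subsection{The method}
All the upper bounds come from one coupling inequality, Proposition \ref{Coup}, whose hypotheses involve only two conditional moments. To prove it we reveal the summands gradually and complete the path by a Gaussian future. The resulting change of law is cancelled by a flow on path space, whose velocity is a sum of bumps of dyadic widths. Each scale contributes an error that is quadratic in a normalized Brownian increment, as in \cite{KMT}.

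Several ingredients are classical. We use Gordin's martingale approximation \cite{Gor}, smoothing by a Gaussian future as in Lindeberg's method (cf.\ \cite{Bol}), and Kurtz's averaged correctors \cite{Ku}. Bounding a transport cost by the velocity of a flow is familiar from \cite{OV,Bon}; a different, recursive, Gaussian transport is used in \cite{LiWu}. Blocks of comparable variance come from \cite{H,H2}, and Lemma \ref{Max} is a variant of Peligrad's maximal inequalities \cite{Pel}.

\section{Preliminaries and main results}
\subsection{Mixing arrays}
Let $\xi_{j,n}$ be a measurable function of a random element $\zeta_{j,n}$. For two $\sig$-algebras $\mathcal G,\mathcal H$, let $\al(\mathcal G,\mathcal H)$ and $\phi(\mathcal G,\mathcal H)$ be the suprema of $|\bbP(G\cap H)-\bbP(G)\bbP(H)|$ and $|\bbP(H|G)-\bbP(H)|$ over $G\in\mathcal G$, $H\in\mathcal H$ with $\bbP(G)>0$. Let $\rho(\mathcal G,\mathcal H)$ be their maximal correlation. Set
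\[
\al_n(m)=\max_u\al\big(\sig\{\zeta_{j,n}:j\le u\},\sig\{\zeta_{j,n}:j\ge u+m\}\big),\qquad \al(m)=\sup_n\al_n(m),
\]
and define $\rho_n,\rho,\phi_n,\phi$ in the same way.

Within a row we write $\xi_j$, $S_j$ for $\xi_{j,n}$, $S_{j,n}$, and $\E_u$ for the conditional expectation given $\zeta_{1,n},\dots,\zeta_{u,n}$. For an interval of integers $I=(u,v]$ put
\[
S_I=\sum_{j\in I}\xi_j,\quad S_I^*=\max_{j\in I}|S_{(u,j]}|,\quad \xi_I^*=\max_{j\in I}|\xi_j|,\quad \nu(I)=\max\big(1,\max_{I'\subset I}\|S_{I'}\|_2\big),
\]
where $I'$ ranges over intervals. Let $2<q\le\infty$. We say that \emph{condition $(H_q)$} holds if $\phi(m_0)<1$ for some $m_0$ and there is $K\ge1$ such that, in every row and for all $j$ and $I$,
\[
|\xi_j|\le K\quad\text{if }q=\infty,\qquad\qquad \|\xi_j\|_2\le K\ \text{ and }\ \|\xi_I^*\|_q\le K\nu(I)\quad\text{if }q<\infty .
\]
The last inequality holds, for example, if the array is bounded in $L^q$ and $\nu(I)\ge c|I|^{1/q}$. Put $w_q=(q-2)/(q+1)$ and $w_\infty=1$.

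\subsection{The functional CLT with sharp rates}
\begin{theorem}\label{Main}
Assume $(H_q)$ and let $a>0$. There is a constant $C$ such that
\[
d_P(W_n,B)\le C\sig_n^{-w}\ln^6\sig_n\qquad\text{whenever }\sig_n\ge2,
\]
in each of the following cases:
\begin{itemize}
\item[(i)] $\al(m)=O(m^{-a})$ and $w=\min\big(w_q,\frac{2a}{2a+3}\big)$;
\item[(ii)] $\rho(m)=O(m^{-a})$ and $w=\min\big(w_q,\frac{4a}{4a+3}\big)$;
\item[(iii)] $\phi(m)=O(m^{-a})$ and $w=\min(w_q,2a)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{Log}
Let the array be uniformly bounded, and let $\sig_n\ge2$.
\begin{itemize}
\item[(i)] If $\phi(m)=O(m^{-a})$ for some $a>1/2$, then $d_P(W_n,B)\le C\sig_n^{-1}\ln\sig_n$.
\item[(ii)] If $\phi(m_0)<1$ for some $m_0$ and $\al(m)$ decays exponentially, then $d_P(W_n,B)\le C\sig_n^{-1}\ln^3\sig_n$.
\end{itemize}
\end{theorem}

The constants depend only on $q$, $K$, $m_0$, $\phi(m_0)$ and the assumed bound on the mixing coefficients. The next result shows that all the exponents in Theorem \ref{Main} are optimal, as are the rate and the threshold in Theorem \ref{Log}(i).

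\begin{theorem}\label{Lower}
Let $a,\ve>0$. For each item below there are an array with $\sig_{j,n}^2=j$ and $\phi(1)\le\ve$, and a constant $c>0$, for which the assertion holds for all large $n$. In (i)--(iii) the array takes the values $\pm1$.
\begin{itemize}
\item[(i)] $\al(m)=O(m^{-a})$, $\rho(m)=O(m^{-a/2})$ and $d_P(W_n,B)\ge c\,\sig_n^{-2a/(2a+3)}(\ln\sig_n)^{-1/2}$.
\item[(ii)] If $a<1/2$: $\phi(m)=O(m^{-a})$ and $d_P(W_n,B)\ge c\,\sig_n^{-2a}$.
\item[(iii)] Each row is iid and $d_P(W_n,B)\ge c\,\sig_n^{-1}\ln\sig_n$.
\item[(iv)] If $2<q<\infty$: each row is iid, $(H_q)$ holds and $d_P(W_n,B)\ge c\,\sig_n^{-w_q}$.
\end{itemize}
\end{theorem}

\begin{remark}
Items (iii) and (iv) are classical and are included for completeness. The examples in (i) and (ii) are arrays, not stationary sequences. Outside Theorem \ref{Log}(i) we have not determined the correct power of the logarithm.
\end{remark}

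\subsection{Non-uniformly mixing arrays}
We recall the quantities used in \cite{H}. Fix $2<p<q<\infty$, put $K_{r,n}=\max_j\|\xi_{j,n}\|_r$, and assume $K_{q,n}<\infty$. Let $\Gamma_n(m)=\sum_{j\ge m}\al_n(j)^{1/p-1/q}$, let $r_n$ be the least positive integer with $8K_{q,n}\Gamma_n(r_n)\le1$, and let $A_n=18r_n(1+K_{2,n})$. Finally, let $\beta_n\ge1$ be the least number such that $\|S^*_{(u,v]}\|_q\le\beta_nA_n$ whenever $\max_{u<j\le v}\|S_{(u,j]}\|_2\le4A_n$.

\begin{theorem}\label{NonU}
There is a constant $C_p$, depending only on $p$, such that for $\sig_n\ge2$,
\[
d_P(W_n,B)\le C_p\big(\beta_n(1+\Gamma_n(1))\ln\sig_n\big)^{\frac p{p+1}}(A_n/\sig_n)^{\frac{p-2}{p+1}}.
\]
\end{theorem}

The corresponding exponent in \cite{H} is at most $\min\big(\frac{p-2}{2p},\frac p{4p+8}\big)$, and at most $\frac{p-2}{2p}$ for Markov chains.

\subsection{A coupling inequality}
\begin{proposition}\label{Coup}
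Let $X_1,\dots,X_n$ be centered, square integrable and adapted to a filtration with conditional expectations $\E_j$, where $\E_0=\E$. Put $X_0=0$ and $U_j=X_{j+1}+\dots+X_n$. Let $\Xi\ge0$ be integrable and put $D_j=1+\E_j\Xi$. Let $\ell>0$, let $0=t_0<\dots<t_n$ have steps at most $\ell^2$, and let $\omega:[0,\infty)\to[0,\infty)$ be nondecreasing with
\begin{equation}\label{om}
\int_{\ell^2}^\infty\omega(s)s^{-3/2}\,ds\le\ell .
\end{equation}
Suppose that for $0\le j\le k\le n$,
\begin{equation}\label{two}
\max\big(X_j^2,(\E_jU_j)^2\big)\le\ell^2D_j,\qquad \big|\E_j[U_j^2-U_k^2]-(t_k-t_j)\big|\le\omega(t_k-t_j)D_j .
\end{equation}
Then for every $\La\ge\ln(e+t_n/\ell^2)$ there is a coupling of $(X_j)$ with a Brownian motion $B$ such that
\[
\bbP\Big(\max_{j\le n}|X_1+\dots+X_j-B(t_j)|>C\ell\La\Big)\le C(\E\Xi+e^{-\La}),
\]
where $C$ is an absolute constant.
\end{proposition}

The proof is in Section \ref{SecCoup}. We pass from couplings to $d_P$ as follows.

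\begin{lemma}\label{Prok}
Let $t_j\ge0$ and suppose that $|t_j-\sig_{j,n}^2|\le\ell^2$ and $|\sig_{j,n}^2-\sig_{j-1,n}^2|\le\ell^2$ for all $j$. Let $\La\ge\ln(e+\sig_n^2/\ell^2)$. If $\bbP(\max_j|S_j-B(t_j)|>\ell\La)\le\eta$ under some coupling, then
\[
d_P(W_n,B)\le C(\ell\La/\sig_n+\eta+e^{-\La}).
\]
\end{lemma}
\begin{proof}
By the definition of $v_n$ we have $|t_{v_n(t)}-t\sig_n^2|\le2\ell^2$. By the reflection principle and a union bound, outside an event of probability $Ce^{-\La}$ we have $|B(s)-B(s')|\le C\ell\sqrt\La$ whenever $s\le\sig_n^2$ and $|s-s'|\le2\ell^2$. So $\sup_t|W_n(t)-\sig_n^{-1}B(t\sig_n^2)|\le C\ell\La/\sig_n$ outside an event of probability $\eta+Ce^{-\La}$.
\end{proof}

\section{Application to contracting Markov chains}
Suppose that each row $(\zeta_{j,n})_j$ is a Markov chain. Then $\phi(rm_0)\le(2\phi(m_0))^r$ (see \cite{Br}). So for uniformly bounded functionals of chains with $\phi(m_0)<1/2$, Theorem \ref{Log}(i) replaces the rate $\sig_n^{-1/2+\ve}$ of \cite{H} by the optimal rate $\sig_n^{-1}\ln\sig_n$.

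The contraction may also degenerate with $n$. Let $1-\ve_n<1$ bound the Dobrushin coefficients $\sup_{x,y,G}|P(x,G)-P(y,G)|$ of all the transition kernels in the $n$-th row.

\begin{corollary}
Let $K_{\infty,n}<\infty$ and $x_n=\ve_n\sig_n/K_{\infty,n}>0$. Then $d_P(W_n,B)\le Cx_n^{-1}\ln(e+x_n)$, with an absolute constant $C$.
\end{corollary}

The bound tends to zero under the condition of Dobrushin's CLT, since that condition implies $x_n\to\infty$ (see \cite{SV}).

\begin{proof}
Write $K=K_{\infty,n}$ and $L=K/\ve_n$. For $u\ge1$ and $v\ge0$, contraction gives
\[
|\E_j\xi_{j+u}|\le2K(1-\ve_n)^u,\qquad |(\E_j-\E)[\xi_{j+u}\xi_{j+u+v}]|\le4K^2(1-\ve_n)^{\max(u,v)}.
\]
Take $X_j=\xi_j$. By summation, $|\E_jU_j|\le2L$, sums over adjacent intervals have covariance $O(L^2)$, and $\E_j[U_j^2-U_k^2]=\sig_{k,n}^2-\sig_{j,n}^2+O(L^2)$. Moreover $\sig_{k,n}^2-\sig_{j,n}^2\ge-CL^2$ for $j\le k$, and $|\sig_{j,n}^2-\sig_{j-1,n}^2|\le CL^2$. Hence $t_j=\max_{i\le j}\sig_{i,n}^2+jL^2/n$ is within $CL^2$ of $\sig_{j,n}^2$. Now apply Proposition \ref{Coup} with $\ell=CL$, $\omega\equiv\ell^2/2$, $\Xi=0$ and $\La=\ln(e+x_n^2)$, and then Lemma \ref{Prok}.
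\end{proof}

\section{First step of the proofs: blocks and truncation}\label{SecBlock}
In this section we assume $(H_q)$ and $\al(m)=O(m^{-a})$ for some $a>0$. Since $\al\le\min(\rho,\phi)$, this covers all cases of Theorems \ref{Main} and \ref{Log}. Put $\delta=1-\phi(m_0)$. The standard mixing inequalities \eqref{Ia}--\eqref{Iphi} are recalled in the appendix.

\subsection{A maximal inequality}
\begin{lemma}\label{Max}
For every $I=(u,v]$ there is a random integer $G\ge0$ such that $\E_u\one_{\{G\ge r\}}\le(1-\delta/2)^r$ for all integers $r\ge0$, and
\[
S_I^*\le C(G+1)\big(\nu(I)+\|\xi_I^*\|_2+\xi_I^*\big).
\]
Here $C$ depends only on $m_0$ and $\delta$, and the $\xi_j$ may be any centered square integrable functions of the $\zeta_{j,n}$.
\end{lemma}
\begin{proof}
Let $x=C_0(\nu(I)+\|\xi_I^*\|_2)$ with $C_0$ large. Let $E_j$ be the event that $j$ is the first index with $|S_{(u,j]}|>x$, and let $F_j=\{|S_{[j+m_0,v]}|\le x/4\}$. Chebyshev's inequality gives $\bbP(F_j)\ge1-\delta/2$, so $\bbP(E_j\cap F_j)\ge\delta\bbP(E_j)/2$. Summing over $j$,
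\[
\bbP(S_I^*>x)\le\frac2\delta\,\bbP\big(|S_I|+m_0\xi_I^*\ge3x/4\big)\le\delta/2 .
\]
The same bound, with the same $x$, holds for all subintervals of $I$. Put $\tau_0=u$, and let $\tau_{r+1}$ be the first $j\le v$ with $|S_{[\tau_r+m_0,j]}|>x$, if there is one. Given the past at time $\tau_r$, it exists with probability at most $\delta/2+\phi(m_0)=1-\delta/2$. Let $G$ be the last $r$ for which $\tau_r$ exists. From one of these times up to the next, or up to $v$, the partial sums move by at most $x+m_0\xi_I^*$.
\end{proof}

Fix $q'\in(2,q)$. The lemma, $(H_q)$ and H\"older's inequality give
\begin{equation}\label{qprime}
\|S_I\|_{q'}\le C\nu(I).
\end{equation}

\subsection{The blocks}
\begin{lemma}\label{Blocks}
Each row can be partitioned into intervals, called blocks, so that every interval $I$ meeting exactly $r$ blocks satisfies $\nu(I)\le C\sqrt r$ and $\Var(S_I)\ge cr-C$.
\end{lemma}
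\begin{proof}
Let $I,I'$ be adjacent intervals with $\nu(I),\nu(I')\le\nu$. Separate the first $m=\lceil\sqrt\nu\rceil$ terms of the later interval, and apply \eqref{Ia} and \eqref{qprime} to the rest. For some $\eta\in(0,1)$ this gives
\begin{equation}\label{adj}
|\Cov(S_I,S_{I'})|\le mK\nu+C\al(m)^{1/2-1/q'}\nu^2\le C\nu^{2-\eta}.
\end{equation}
Let $A\ge2K$ be a large constant. Going from left to right, close a block as soon as the $L^2$ norm of its sum reaches $A$. Every block sum has norm at most $3A/2$, all but possibly the last have norm at least $A$, and $\nu\le3A$ on each block.

We claim that a union $I$ of $r$ consecutive blocks $I_1,\dots,I_r$ satisfies
\begin{equation}\label{ind}
\Big|\Var(S_I)-\sum_i\Var(S_{I_i})\Big|\le rA^2/4,\qquad \nu(I)\le8A\sqrt r.
\end{equation}
This is clear for $r=1$. Assume it for fewer than $r$ blocks, and halve $I$ repeatedly along block boundaries. At depth $i$ we split at most $2^i$ intervals, each having at most $2r2^{-i}$ blocks. By \eqref{adj}, the first expression in \eqref{ind} is at most
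\[
C\sum_{2^i<r}2^i\big(A\sqrt{r2^{-i}}\big)^{2-\eta}\le C'A^{2-\eta}r,
\]
where $C'$ does not depend on $A$ or $r$. This is at most $rA^2/4$ for large $A$. Consequently every union of consecutive blocks in $I$ has a sum of norm at most $2A\sqrt r$, and $\nu(I)\le2A\sqrt r+6A$. This proves \eqref{ind}. The lemma follows, because the two extreme blocks met by an interval change the norm of its sum by at most $6A$.
\end{proof}

\subsection{Cells and truncation}
Write $\sig=\sig_n$ and $\La=3\ln\sig$. As $d_P\le1$, we may assume that $\sig$ is large. Fix an integer $k$, set $\varkappa=\sig^2k^{-q/2}$ (with $\varkappa=0$ if $q=\infty$), and suppose that
\begin{equation}\label{k}
K^2\le k\le c\sig^2,\qquad \La^2\varkappa\le1 .
\end{equation}
The number of blocks is of order $\sig^2$. Group them into $N\asymp\sig^2/k$ consecutive \emph{cells}, each made of between $k$ and $2k$ blocks. A cell contains at least $k$ indices. Let $[I]$ denote the number of cells that $I$ meets. Then
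\begin{equation}\label{cell}
\nu(I)\le C\sqrt{k[I]},\qquad \Var(S_I)\ge k(c[I]-C).
\end{equation}
Define
\[
\xi_j''=\xi_j\one_{\{|\xi_j|>\sqrt k\}},\quad X_j=k^{-1/2}(\xi_j-\xi_j''+\E\xi_j''),\quad Y_I=\sum_{j\in I}X_j,\quad U_u=Y_{(u,n]}.
\]
The $X_j$ are centered and $|X_j|\le2$. Put $\theta=1$ if $q<\infty$ and $\theta=0$ if $q=\infty$.

\begin{lemma}\label{Trunc}
Outside an event of probability $C\varkappa$ we have $\max_j|k^{-1/2}S_j-Y_{(0,j]}|\le C$. Moreover, for every interval $I\subset(u,n]$ and every $p\ge1$,
\begin{equation}\label{mom}
\|k^{-1/2}S_I-Y_I\|_2\le C\theta\sqrt{[I]/N},\qquad (\E_u|Y_I|^p)^{1/p}\le Cp\sqrt{[I]}.
\end{equation}
\end{lemma}
\begin{proof}
If $q=\infty$ then $\xi_j''=0$. If $q<\infty$, applying $(H_q)$ to each block gives $\E(\xi_I^*)^q\le Ck[I]$. So the probability that some $\xi_j''$ is nonzero is at most $C\varkappa\le\delta/2$. Let $G'$ be the number of nonzero $\xi_j''$. Restarting $m_0$ steps after each of them, as in Lemma \ref{Max}, gives $\bbP(G'>rm_0)\le(1-\delta/2)^r$. Hence $\|G'\|_\La\le C\La$.

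Let $1/s=1/2-1/\La$, so that $s<q$, and let $y=[I]k^{1-q/2}\asymp\varkappa[I]/N$. Then $k^{-s/2}\E\max_I|\xi_j''|^s\le Cy$, and $y^{-1/\La}\le C$ because $y\ge\sig^{-q}$. By H\"older's inequality,
\[
k^{-1/2}\Big\|\sum_{j\in I}|\xi_j''|\Big\|_2\le C\|G'\|_\La\,y^{1/s}\le C\La\sqrt y\le C\sqrt{[I]/N}.
\]
This proves the first assertion and the first bound in \eqref{mom}. For every $q$, the second bound now follows from \eqref{cell} and Lemma \ref{Max} applied to $(X_j)$.
\end{proof}

\section{The functional CLT rates based on Proposition \ref{Coup}}
\subsection{Reduction to conditional moment estimates}
We keep the notation of Section \ref{SecBlock}.

\begin{lemma}\label{Red}
Let $\Xi\ge0$ be integrable, $D_u=1+\E_u\Xi$ and $\lambda\ge1$. Let $\omega_0\ge1$ be nondecreasing on $[1,\infty)$ with $\int_1^\infty\omega_0(s)s^{-3/2}ds\le C\lambda$. Suppose that for all $I=(u,v]$,
\begin{align}
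(\E_uU_u)^2&\le C\lambda^2D_u,\label{a}\\
\big|\E_u[U_u^2-U_v^2]-\E Y_I^2\big|&\le C\omega_0([I])D_u,\label{b}\\
\big|\E[Y_{(0,u]}Y_I]\big|&\le C\min\big(\omega_0([I]),\sqrt{[I]}\big).\label{c}
\end{align}
Then $d_P(W_n,B)\le C\big((\lambda+\theta\La)\La\sqrt k/\sig+\E\Xi+\varkappa\big)$.
\end{lemma}
\begin{proof}
Put $\bar t_j=\sig_{j,n}^2/k$. By \eqref{mom} and the Cauchy--Schwarz inequality,
\[
\bar t_v-\bar t_u=k^{-1}\E[S_I(S_u+S_v)]=\E Y_I^2+2\E[Y_{(0,u]}Y_I]+O(\theta\sqrt{[I]}).
\]
Together with \eqref{cell} and \eqref{c}, this gives $c[I]-C\le\bar t_v-\bar t_u\le C[I]$. So the strictly increasing sequence $t_j=\max_{i\le j}\bar t_i+j/n$ satisfies $|t_j-\bar t_j|\le C$, has bounded steps, and $[I]\le C(1+t_v-t_u)$. By \eqref{a}--\eqref{c}, the hypotheses of Proposition \ref{Coup} hold with
\[
\omega(s)=C\omega_0(C(1+s))+C\theta\sqrt{\min(1+s,N)},\qquad \ell=C'(\lambda+\theta\La).
\]
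Multiply the resulting approximation by $\sqrt k$, and use Lemmas \ref{Trunc} and \ref{Prok}.
\end{proof}

\subsection{Proof of Theorem \ref{Main}(i), (ii) and Theorem \ref{Log}(ii)}
Put
\[
\varrho=\min\big(\rho(k),\La^2\al(k)^{1/2-1/\La}\big).
\]
We show that, under \eqref{k},
\begin{equation}\label{gen}
d_P(W_n,B)\le C\big(\La^{5/2}\sqrt k/\sig+\La\sig^2\varrho^2/k+\varkappa\big).
\end{equation}
We may assume that $N\La\varrho^2\le1$. Call $Q$ \emph{dyadic} if it is the union of the cells with numbers in $(i2^r,(i+1)2^r]\subset[1,N]$, for some $i\ge1$ and $r\ge0$. Let $\E_Q'$ denote conditioning on everything to the left of the cell that precedes $Q$. Set
\[
\Xi=\sum_{Q\text{ dyadic}}\Big((\E_Q'Y_Q)^2+[Q]^{-1}(\E_Q'Y_Q^2-\E Y_Q^2)^2\Big).
\]
By \eqref{Ia}, \eqref{Irho} and \eqref{mom}, the term indexed by $Q$ has mean at most $C\varrho^2[Q]$. Hence $\E\Xi\le CN\La\varrho^2\le C$.

Split $I=(u,v]$ into the following pieces $P$: its part in the first two cells that it meets, what remains of it in the last cell, and dyadic intervals, at most two of each length. There are $O(\La)$ pieces, and $\sum_P\sqrt{[P]}\le C\sqrt{[I]}$. For a dyadic piece we have $\E_u=\E_u\E_P'$, and for the two other pieces $[P]\le2$. Therefore \eqref{mom} and the Cauchy--Schwarz inequality give
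\begin{equation}\label{dy}
|\E_uY_I|\le C\sqrt{\La D_u},\qquad |\E_uY_P^2-\E Y_P^2|\le C\sqrt{[P]D_u}.
\end{equation}
The first bound holds for every interval. Conditioning at the right endpoint $e$ of $P$, we obtain for all $v'\ge e$
\begin{equation}\label{cross}
\big|\E_u[Y_PY_{(e,v']}]\big|\le(\E_uY_P^2)^{1/2}(C\La\E_uD_e)^{1/2}\le C\sqrt{[P]\La D_u}.
\end{equation}
Now $U_u^2-U_v^2=\sum_P(Y_P^2+2Y_PY_{(e,n]})$ and $Y_I^2=\sum_P(Y_P^2+2Y_PY_{(e,v]})$. Since $\E D_u\le C$, the bounds \eqref{dy} and \eqref{cross} yield \eqref{a} and \eqref{b} with
\[
\omega_0(s)=\sqrt{\La\min(s,N)},\qquad\lambda=\La^{3/2}.
\]
For \eqref{c}, the part of $(0,u]$ in the last two cells that it meets contributes at most $C\sqrt{[I]}$. The rest is separated from $I$ by a whole cell, so it contributes at most $C\varrho\sqrt{N[I]}\le C\sqrt{[I]}$. Lemma \ref{Red} now gives \eqref{gen}.

In Theorem \ref{Main}(i) we have $\varrho^2\le C\La^4k^{-a}$. Take $k=\lceil\sig^{2-2w}\rceil$. The inequality $w\le2a/(2a+3)$ gives $\sig^2k^{-1-a}\le\sig^{-w}$, and $w\le w_q$ gives $\varkappa\le\sig^{-w}$. So \eqref{k} holds and $d_P(W_n,B)\le C\La^5\sig^{-w}$. Part (ii) follows in the same way from $\varrho^2\le Ck^{-2a}$. For Theorem \ref{Log}(ii), take $k=\lceil C\La\rceil$ with $C$ large. \qed

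\subsection{Proof of Theorem \ref{Main}(iii) and Theorem \ref{Log}(i)}
Let $p\ge2$. Put $\varrho_i=1$ for $i=0,1,2$, and $\varrho_i=p^2\phi(2^{i-2}k)^{1-1/p}$ for $i\ge3$. We will choose $p$ and $k$ so that
\begin{equation}\label{sum}
\sum_{2^i\le N}(i+1)2^{i/2}\varrho_i\le C.
\end{equation}
Assuming this, we verify the hypotheses of Lemma \ref{Red} with $\Xi=0$, $\lambda=1$ and
\[
\omega_0(s)=\sum_{2^i\le N}\varrho_i2^{i/2}\sqrt{\min(2^i,s)}.
\]
By \eqref{sum}, $\int_1^\infty\omega_0(s)s^{-3/2}ds\le C$ and $\omega_0(s)\le C\sqrt s$.

Fix $u$ and number the cells so that $u+1$ lies in cell $1$. Let $P_i$ be the part of $(u,n]$ in the cells with numbers in $[2^i,2^{i+1})$. For intervals $Q\subset P_i$ and $Q'\subset P_j$ with $i\le j$, we claim that
\begin{equation}\label{Wh}
|\E_uY_{Q'}|\le C\varrho_j2^{j/2},\qquad |(\E_u-\E)[Y_QY_{Q'}]|\le C\varrho_j2^{(i+j)/2}.
\end{equation}
For $j\le2$ this follows from \eqref{mom}. Let $j\ge3$. The first bound follows from \eqref{Iphi} and \eqref{mom}, as $P_{j-1}$ lies between $u$ and $Q'$. If $i\ge j-1$, then $P_{j-2}$ lies between $u$ and $Q\cup Q'$, and we apply \eqref{Iphi} to $Y_QY_{Q'}$. If $i\le j-2$, then $P_{j-1}$ lies between $Q$ and $Q'$. In that case we condition at the right endpoint of $Q$ and apply \eqref{Iphi} to $Y_{Q'}$. This proves \eqref{Wh}.

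Summing the first bound gives \eqref{a}. The interval $I=(u,v]$ meets $P_i$ only if $2^i\le[I]$, and
\[
\sum_{i\le j:\ 2^i\le[I],\ 2^j\le N}\varrho_j2^{(i+j)/2}\le C\omega_0([I]).
\]
Expanding $U_u^2-U_v^2=Y_I(U_u+U_v)$ therefore gives $|(\E_u-\E)[U_u^2-U_v^2]|\le C\omega_0([I])$.

Next let $I'$ be adjacent to $I$, on either side. Decompose both intervals as above, moving away from their common boundary. By \eqref{Iphi} and \eqref{mom}, the sums over two pieces of orders $i$ and $j$, one on each side, have covariance at most $C\varrho_{\max(i,j)}2^{(i+j)/2}$ in absolute value. Hence $|\E[Y_IY_{I'}]|\le C\omega_0([I])$. This proves \eqref{c}. It also proves \eqref{b}, because $\E[U_u^2-U_v^2]=\E Y_I^2+2\E[Y_IU_v]$. We conclude that
\[
d_P(W_n,B)\le C\big((1+\theta\La)\La\sqrt k/\sig+\varkappa\big).
\]

For Theorem \ref{Log}(i), fix $p$ with $a(1-1/p)>1/2$ and take $k=\lceil K^2\rceil$. Then \eqref{sum} holds and $\theta=\varkappa=0$, which gives the result. In Theorem \ref{Main}(iii) we may assume $a\le1/2$. Take $p=\La$ and $k=\lceil\La^8\sig^{2-2w}\rceil$. Then $\varkappa\le\sig^{-w}$, and the sum in \eqref{sum} is at most
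\[
C+C\La^4N^{1/2-a}k^{-a}\le C+C\La^4\sig^{1-2a}k^{-1/2}\le C.
\]
Hence $d_P(W_n,B)\le C\La^6\sig^{-w}$. \qed

\subsection{Proof of Theorem \ref{NonU}}
Here the constants depend only on $p$. Write $A=A_n$, $\beta=\beta_n$, $L=\beta A(1+\Gamma_n(1))$, $\gamma=1/p-1/q$ and $\La=3\ln\sig$. We may assume $\sig\ge3A$. For $I=(u,v]$, inequality \eqref{Ia} gives
\[
|\Cov(S_u,S_I)|\le\big(r_nK_{2,n}+8K_{q,n}\Gamma_n(r_n)\big)\|S_I\|_2\le A\|S_I\|_2/18 .
\]
Close a block as soon as the norm of its sum reaches $A$. Let $X_1,\dots,X_N$ be the sums over the closed blocks, and let $t_i=\Var(X_1+\dots+X_i)$. Then $\frac89A^2\le t_i-t_{i-1}\le5A^2$. Also $|\sig_{j,n}^2-t_{i-1}|\le5A^2$ for $j$ in the $i$-th block, the unfinished one included. Hence $N\le2\sig^2/A^2$. Each block $I$ satisfies $\|S_I^*\|_q\le\beta A$.

Use the filtration generated by the blocks, and put $\al_n(0)=1$. By \eqref{Ia}, $\|\E_jU_j\|_p\le CL$ and, for $u\ge1$, $v\ge0$,
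\[
\|(\E_j-\E)[X_{j+u}X_{j+u+v}]\|_{p/2}\le C(\beta A)^2\min(\al_n(u),\al_n(v))^{2\gamma}\le C(\beta A)^2\al_n(u)^\gamma\al_n(v)^\gamma .
\]
Here the bound with $\al_n(v)$ comes from estimating $\E_{j+u}X_{j+u+v}$ in $L^s$, where $1/s=2/p-1/q$. So $V_j=\sum_{i,i'>j}|(\E_j-\E)[X_iX_{i'}]|$ satisfies $\|V_j\|_{p/2}\le CL^2$. Adjacent sums of the $X_i$ have covariance at most $C(\beta A)^2\sum_mm\al_n(m)^{2\gamma}\le CL^2$ in absolute value, since $m\al_n(m)^\gamma\le\Gamma_n(1)$. Thus both left-hand sides in \eqref{two} are at most
\[
Q=\max_j\big(X_j^2+(\E_jU_j)^2+V_j\big)+CL^2,\qquad\text{and}\qquad \E Q^{p/2}\le C(\sig/A)^2L^p.
\]
For $\ell\ge4L$, Proposition \ref{Coup} applies with $\omega\equiv\ell^2/2$ and $\Xi=(2Q/\ell^2)^{p/2}$. The probability that $S_I^*>\ell$ for some block is at most $(N+1)(L/\ell)^p$. By Lemma \ref{Prok},
\[
d_P(W_n,B)\le C\big(\ell\La/\sig+(\sig/A)^2(L/\ell)^p\big).
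\]
Choose $\ell$ so that the two terms are equal. Their common value is the asserted bound, up to a constant. If this $\ell$ is smaller than $4L$, that value exceeds $4^{-p}$ and the assertion is trivial. \qed

\section{Completing the proof: the coupling inequality}\label{SecCoup}
We now prove Proposition \ref{Coup}. The notation of this section is independent of that of the previous two.

By Jensen's inequality we may assume that the filtration is generated by the $X_j$ and that $\Xi$ is a function of them. We may also assume $\E\Xi<1$. Put $R=C_1\sqrt\La$. The statement is invariant under Brownian scaling, so we can take
\[
\ell=c_1/R.
\]
Here $C_1\ge1$ is a large absolute constant and $c_1\le1$ is a small one. The constants $C,c$ below depend on neither. It suffices to obtain an error $CR$. Let $J\ge1$ be the least integer with $2^J\ge t_n$, and put $T=2^{J+1}$ and $d=2^{J+2}$. Note that $d\le8e^\La$.

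\subsection{Martingale approximation}
Let $w$ be a Brownian motion, and let $\bE_t$ denote conditional expectation in its augmented filtration. All martingales in this filtration are taken continuous, and their brackets are absolutely continuous. Put $t_j'=2^J+t_j$. Realize $X_j$ as a function of $X_1,\dots,X_{j-1}$ and $w(t_j')-w(t_{j-1}')$ by the conditional quantile transform. Then $\bE_{t_j'}=\E_j$ on functions of $X_1,\dots,X_n$.

Let $M$ be the martingale starting at $0$ that has the increments of $\bE_tU_0$ on $[t_0',t_n']$ and those of $w$ elsewhere. Thus
\begin{equation}\label{MS}
M_{t_j'}-M_{t_0'}=X_1+\dots+X_j+\E_jU_j .
\end{equation}
The process $V_t=\qv M_t-t$ is constant on $[0,t_0']$ and on $[t_n',\infty)$. For $j\le k$,
\[
\E_j(M_{t_k'}-M_{t_j'})^2=\E_j[U_j^2-U_k^2]+\E_j(\E_kU_k)^2-(\E_jU_j)^2 .
\]
For $t\in[t_{j-1}',t_j']$ we also have $\bE_t[\qv M_{t_j'}-\qv M_t]\le\bE_t(X_j+\E_jU_j)^2\le4\ell^2(1+\bE_t\Xi)$. Splitting a time interval at the first and last points $t_j'$ that it contains, we deduce from \eqref{two} that
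\begin{equation}\label{V}
|\bE_t[V_{t+s}-V_t]|\le(\omega(s)+9\ell^2)(1+\bE_t\Xi),\qquad t,s\ge0.
\end{equation}

For $1\le r\le J$ put $s_r=2^r\ell^2$, and define $\gamma_r$ by $2(\omega(s_r)+9\ell^2)=\ell^22^{r/2}\gamma_r$. By \eqref{om}, $\sum_r\gamma_r\le C$. Set
\[
\Theta_r(t)=\frac1{s_r}\int_0^{s_r}\bE_t[V_{t+s}-V_t]\,ds,\qquad b_r(t)=\frac1{s_r}\bE_t[V_{t+s_r}-V_t].
\]
The derivative of $s_r^{-1}\int_t^{t+s_r}V_s\,ds$ is $(V_{t+s_r}-V_t)/s_r$. Hence, for suitable versions,
\begin{equation}\label{Th}
d\Theta_r=-dV+b_r\,dt+dN_r,
\end{equation}
where $N_r$ is a continuous martingale. Note that $\Theta_r(0)=\Theta_r(T)=0$. Let $\tau_0=T\wedge\inf\{t:\bE_t\Xi\ge1\}$. By \eqref{V}, on $[0,\tau_0]$,
\begin{equation}\label{Thb}
|\Theta_r|\le\ell^22^{r/2}\gamma_r,\qquad |b_r|\le2^{-r/2}\gamma_r\quad\text{(the latter for a.e.\ $t$)}.
\end{equation}

\subsection{Quadratic variation estimates}
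For $1\le i\le d$ and $0\le r\le J$ let $I_r(i)=[i-2^{r+2},i]\cap[0,T]$. We regard brackets as measures on the time axis.

\begin{lemma}\label{QV}
There is a stopping time $\tau\le\tau_0$ with $\bbP(\tau<T)\le\E\Xi+Ce^{-\La}$ such that, for all $i$,
\[
\qv M(I_r(i)\cap[0,\tau])\le C2^r\quad(r\ge0),\qquad \qv{N_r}(I_r(i)\cap[0,\tau])\le C\ell^22^r\quad(r\ge1).
\]
\end{lemma}
\begin{proof}
Stop all martingales at $\tau_0$. Suppose that a martingale $\mathcal M$ satisfies $\bE_t\qv{\mathcal M}([t,t+s])\le\kappa$ for all $t$. Write the $j$-th power of $\qv{\mathcal M}([t,t+s])$ as $j!$ times an integral over ordered times, and condition successively (Khasminskii's argument). This bounds its $j$-th conditional moment by $j!\kappa^j$, so $\bE_t\exp(\qv{\mathcal M}([t,t+s])/(2\kappa))\le2$. Iterating, for every integer $h\ge1$,
\begin{equation}\label{Kh}
\bbP\big(\qv{\mathcal M}([t,t+hs])>4\kappa h\big)\le e^{-h}.
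\end{equation}
We use this in three cases.
\begin{itemize}
\item $\mathcal M=M$, $s=s_1$, $\kappa=C\ell^2$. The hypothesis follows from \eqref{V}.
\item $\mathcal M=N_1$, $s=s_1$, $\kappa=C\ell^4$. By \eqref{Th} and \eqref{Thb}, the oscillation of $N_1$ on $[t,t+s_1]$ is at most $C\ell^2+\qv M([t,t+s_1])$. By the first case this has conditional second moment $O(\ell^4)$.
\item $\mathcal M=N_m-N_{m-1}$ with $m\ge2$, $s=s_m$, $\kappa=C\ell^42^m\gamma_m^2$. Here $dV$ cancels in \eqref{Th}. As $2^{m/2}\gamma_m$ is nondecreasing, the oscillation on $[t,t+s_m]$ is at most $C\ell^22^{m/2}\gamma_m$.
\end{itemize}
To cover $I_r(i)$, take $h=\lceil2^{r+2}/s\rceil\ge\ell^{-2}\ge R^2$, with $m\le r$ in the third case. By \eqref{Kh}, outside an event of probability $CdJ^2e^{-R^2}\le Ce^{-\La}$, the three brackets on every $I_r(i)$ are at most $C2^r$, $C\ell^22^r$ and $C\ell^22^r\gamma_m^2$. Minkowski's inequality and $\sum\gamma_m\le C$ then give $\qv{N_r}(I_r(i))\le C\ell^22^r$.

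Let $\tau$ be the minimum of $\tau_0$ and the first time at which one of the brackets in the statement reaches twice the bound just found. Since $\bbP(\tau_0<T)\le\E\Xi$ by Doob's inequality, the lemma follows.
\end{proof}

Put $\kappa_r=d\qv{M,N_r}/dt$. Lemma \ref{QV} and the Kunita--Watanabe inequality give, for $m\le r$,
\begin{equation}\label{KW}
\int_{I_m(i)\cap[0,\tau]}|\dot V|\,dt\le C2^m,\qquad \int_{I_m(i)\cap[0,\tau]}|\kappa_r|\,dt\le C\ell\,2^{(m+r)/2}.
\end{equation}
In particular, $k_t=1+|\dot V_t|+\sum_r|\kappa_r(t)|$ satisfies $\int_0^\tau k_t\,dt\le Cd^2$.

\subsection{Gaussian completion of the path}
We regard $x\in\mathbb R^d$ as a path, interpolated linearly between the integers. Thus $x(u)=\pi_u\cdot x$ for $1\le u\le d$, where $\pi_u(i)=(1-|i-u|)_+$. For $t\le T$, let $f_t$ be the Gaussian density on $\mathbb R^d$ with mean and covariance
\[
\mu_t(i)=M_{i\wedge t},\qquad \Sigma_t(i,j)=\one_{\{i=j\}}+(i\wedge j-t)_+ .
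\]
It describes the path that follows $M$ up to time $t$, continues as a Brownian motion, and is observed with independent standard normal errors.

Define vectors, depending on $t$, by $g_0(i)=\one_{\{i>t\}}$, $g_{J+1}=0$ and, for $1\le r\le J$,
\[
g_r=2^{-r}\Sigma_t\pi_{t+2^r},\qquad\text{that is,}\qquad g_r(i)=2^{-r}\big(\pi_{t+2^r}(i)+\min((i-t)_+,2^r)\big).
\]
Their differences $h_r=g_r-g_{r+1}$ are the bumps along which the path will be moved. From the explicit formula,
\begin{equation}\label{supp}
|h_r(i)|\le2\cdot\one_{I_r(i)}(t)\quad(r\ge0),\qquad |\dot g_r(i)|+|\dot g_{r+1}(i)|\le C2^{-r}\one_{I_r(i)}(t)\quad(r\ge1).
\end{equation}
Let $\partial_r$ be the derivative in $x$ in the direction $g_r$. Then $\partial_rf_t=-2^{-r/2}z_rf_t$, where $z_r=2^{r/2}g_r\cdot\Sigma_t^{-1}(x-\mu_t)$. In particular,
\begin{equation}\label{z}
z_r(t,x)=2^{-r/2}\big(x(t+2^r)-M_t\big),\qquad 1\le r\le J.
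\end{equation}
We have $g_r\cdot\Sigma_t^{-1}g_r\le C2^{-r}$. For $r\ge1$ this is immediate. For $r=0$ it follows from $g_0=g_1+h_0$, since $h_0$ has bounded Euclidean norm and $\Sigma_t\ge\mathrm{Id}$. Hence each $z_r$ is a centered normal variable of bounded variance under $f_t$, and $|\partial_mz_r|\le C2^{-m/2}$. It follows that, for $j\le4$,
\begin{equation}\label{Her}
\partial_{r_1}\cdots\partial_{r_j}f_t=2^{-(r_1+\dots+r_j)/2}P(z_{r_1},\dots,z_{r_j})f_t,
\end{equation}
where $P$ is a polynomial with bounded coefficients and of degree at most one in each argument.

Put $\bar\partial_r=\frac12(\partial_r+\partial_{r+1})$ and $L_r=\frac12(\partial_r^2-\partial_{r+1}^2)$. For smooth $\psi$,
\begin{equation}\label{tel}
L_r\psi=\dv(h_r\bar\partial_r\psi),\qquad \partial_0\psi=\sum_{m<r}\dv(h_m\psi)+\partial_r\psi,\qquad \tfrac12\partial_0^2=\sum_{m<r}L_m+\tfrac12\partial_r^2 .
\end{equation}
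Since $d\mu_t=g_0\,dM$ and $\dot\Sigma_t=-g_0\otimes g_0$, It\^o's formula gives
\[
df_t=-\partial_0f_t\,dM+\tfrac12\partial_0^2f_t\,dV,\qquad\text{where}\quad \tfrac12\partial_0^2=\sum_{r=0}^JL_r .
\]
To cancel the terms $L_rf_t\,dV$ with $r\ge1$, we use the signed density
\[
p_t=f_t+\sum_{r=1}^J\Theta_r(t)L_rf_t .
\]
Note that $p_0=f_0$ and $p_T=f_T$. By \eqref{Th} and the product rule, the drift of $p_t(x)$ is
\[
\dot VL_0f+\sum_{r=1}^J\Big(b_rL_rf+\Theta_r\dot L_rf-\kappa_r\partial_0L_rf+\tfrac12\Theta_r\dot V\partial_0^2L_rf\Big).
\]
By \eqref{tel} this equals $\dv F_t$, where $F=\dot Vh_0\bar\partial_0f+\sum_{r=1}^J(F_r^1+F_r^2+F_r^3+F_r^4)$ and
\begin{align*}
F_r^1&=b_rh_r\bar\partial_rf, & F_r^3&=-\kappa_r\Big(\sum_{m<r}h_mL_rf+h_r\bar\partial_r\partial_rf\Big),\\
F_r^2&=\Theta_r(\dot g_r\partial_rf-\dot g_{r+1}\partial_{r+1}f), & F_r^4&=\Theta_r\dot V\Big(\sum_{m<r}h_m\bar\partial_mL_rf+\tfrac12h_r\bar\partial_r\partial_r^2f\Big).
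\end{align*}

\subsection{The flow}
Fix a smooth function $\chi$ with $\one_{[-1,1]}\le\chi\le\one_{[-2,2]}$, and put $\chi_t(x)=\prod_{r=0}^J\chi(z_r/R)$. Let $t\le\tau$. By \eqref{Thb} and \eqref{Her}, $\|p_t\|_{L^1}\le C$. On the support of $\chi_t$ we also have $|p_t/f_t-1|\le C\ell^2R^2\le1/2$, if $c_1$ is small. Define
\[
\mathbf v_t=-\chi_tF_t/p_t
\]
on that support, and $\mathbf v_t=0$ elsewhere.

This field is a smooth compactly supported function of $(z_0,\dots,z_J)$. It is bounded, together with its first two derivatives in $x$, by a deterministic multiple of $k_t$. So $\dot\Phi_t=\mathbf v_t(\Phi_t)$, $\Phi_0=\mathrm{id}$, defines for $t\le\tau$ an adapted flow of $C^1$ diffeomorphisms of $\mathbb R^d$. Its Jacobian $\mathcal J_t=\exp\int_0^t(\dv\mathbf v_s)(\Phi_s)\,ds$ is bounded by a deterministic constant.

Let $\eta$ be an $N(0,\Sigma_T)$ vector independent of $w$, and put
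\[
H=\mu_T+\eta,\qquad Y=\Phi_\tau^{-1}(H).
\]

\begin{lemma}\label{TV}
The law of $Y$ is within $C(\E\Xi+e^{-\La})$ of $N(0,\Sigma_0)$ in total variation.
\end{lemma}
\begin{proof}
Put $\tilde p_t(y)=p_t(\Phi_t(y))\mathcal J_t(y)$. This is a smooth function of the continuous semimartingales $\Phi_t(y)$, $\mathcal J_t(y)$, $\mu_t$, $\Sigma_t$, $\Theta_r$ and $g_r$, $r\ge1$. The first two have finite variation. By It\^o's formula the drift of $\tilde p_t(y)$ is $e_t(\Phi_t(y))\mathcal J_t(y)$, where
\[
e_t=\dv F_t+\dv(p_t\mathbf v_t)=\dv((1-\chi_t)F_t).
\]
Up to time $\tau$, both $\tilde p_t(y)$ and the integral of its drift are bounded by deterministic constants. So its local martingale part is a martingale. Taking expectations, integrating in $y$ and changing variables, we get
\[
\int|\E\tilde p_\tau(y)-f_0(y)|\,dy\le\E\int_0^\tau\|e_t\|_{L^1}\,dt .
\]

The field $F_t$ is a sum of $O(J^2)$ terms $\lambda hP(z)f_t$, where $|\lambda|\le Cdk_t$, the vector $h$ has Euclidean norm at most $C\sqrt d$, and $P$ is as in \eqref{Her}. As $\Sigma_t\ge\mathrm{Id}$, the derivative of $z_r$ in the direction $h$ is $O(\sqrt d)$, and that of $\ln f_t$ is a centered normal variable of variance $O(d)$ under $f_t$. Moreover, $e_t$ vanishes unless $\max_r|z_r|\ge R$. The Cauchy--Schwarz inequality therefore gives $\|e_t\|_{L^1}\le Cd^Ck_te^{-cR^2}$. So the last display is at most $Ce^{-\La}$ if $C_1$ is large.

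On $\{\tau=T\}$, the conditional density of $H$ given $w$ is $p_T$, so that of $Y$ is $\tilde p_\tau$. In every case $\|\tilde p_\tau\|_{L^1}=\|p_\tau\|_{L^1}\le C$. Hence the event $\{\tau<T\}$ contributes at most $C\bbP(\tau<T)$, and Lemma \ref{QV} finishes the proof.
\end{proof}

\subsection{The displacement of the path}
By Lemma \ref{TV} and maximal coupling, an extension of the probability space carries a Brownian motion $B$ and a standard normal vector $\eta'$, independent of each other, such that
\begin{equation}\label{YB}
Y(i)=B(i)+\eta'(i),\qquad 1\le i\le d,
\end{equation}
outside an event of probability $C(\E\Xi+e^{-\La})$. Let $O_r(i)$ be $2^{-r/2}$ times the oscillation of $B$ on $\{u\in[0,d]:|u-i|\le2^{r+2}\}$. Let $\mathcal E$ be the event on which $\tau=T$, \eqref{YB} holds, and:
\begin{itemize}
\item for $i\le T$, both $|\eta(i)|$ and the oscillation of $M$ on $[i-1,i]$ are at most $R$;
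\item for $i\le d$, both $|\eta'(i)|$ and the oscillation of $B$ on $[i-1,i]$ are at most $R$;
\item for $i\le d$, $\sum_{r=1}^JO_r(i)^2\le R^2$.
\end{itemize}
On $\{\tau=T\}$ the first two conditions fail with probability at most $Cde^{-cR^2}$. For $M$ this follows from Lemma \ref{QV} and the exponential martingale inequality.

For the third condition, let $O_m'$ be $2^{-m/2}$ times the sum of the oscillations of $B$ on the components of $\{u\in[0,d]:2^{m+1}\le|u-i|\le2^{m+2}\}$. For $m=0$ use $\{u\in[0,d]:|u-i|\le4\}$ instead. These variables are independent and satisfy $\E\exp(cO_m'^2)\le2$. Also $O_r(i)\le\sum_{m\le r}2^{(m-r)/2}O_m'$, so $\sum_rO_r(i)^2\le C\sum_mO_m'^2$. The third condition thus fails with probability at most $d2^{J+1}e^{-cR^2}$. Altogether, for large $C_1$,
\[
\bbP(\mathcal E^c)\le C(\E\Xi+e^{-\La}).
\]

From now on we work on $\mathcal E$. Put $H_t=\Phi_t(Y)$, so that $H_T=H$, and let
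\[
\Delta=\sup_{t\le T}\max_i|H_t(i)-Y(i)|<\infty .
\]
For $t\le T$ and $1\le u\le d$,
\begin{equation}\label{close}
|H_t(u)-B(u)|\le\Delta+2R,\qquad |M_t-B(t)|\le\Delta+4R .
\end{equation}
Fix $i$. For $1\le r\le J$, let $Z_r$ be $1$ plus the supremum of $|z_r(t,H_t)|+|z_{r+1}(t,H_t)|$ over those $t\in I_r(i)$ with $\chi_t(H_t)\ne0$, an empty supremum being $0$. The cutoff gives $Z_r\le5R$, while \eqref{z} and \eqref{close} give
\[
Z_r\le1+2O_r(i)+C2^{-r/2}(\Delta+R).
\]
If $x,y\ge0$ and $0\le Z\le\min(5R,x+y)$, then $Z^2\le Zx+5Ry$, and so $Z^2\le x^2+10Ry$. Since $J\le CR^2$, we obtain
\begin{equation}\label{Z}
\sum_{r=1}^JZ_r^2\le CR^2+CR\Delta .
\end{equation}

We now integrate the $i$-th coordinate of $\mathbf v_t(H_t)$ over $[0,T]$, using $|\mathbf v_t(i)|\le2\chi_t|F_t(i)|/f_t$. By \eqref{Thb}, \eqref{KW}, \eqref{supp} and \eqref{Her}, the term $\dot Vh_0\bar\partial_0f$ contributes at most $CR$. Up to a constant factor, the other terms contribute at most
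\begin{align*}
F_r^1:&\quad 2^r\cdot2^{-r/2}\gamma_r\cdot2^{-r/2}R=\gamma_rR,\\
F_r^2:&\quad 2^r\cdot\ell^22^{r/2}\gamma_r\cdot2^{-r}\cdot2^{-r/2}R\le\gamma_rR,\\
F_r^3:&\quad \sum_{m\le r}\ell\,2^{(m+r)/2}\cdot2^{-r}Z_r^2\le C\ell Z_r^2,\\
F_r^4:&\quad \sum_{m\le r}\ell^22^{r/2}\gamma_r\cdot2^m\cdot2^{-m/2-r}R^3\le C\gamma_r\ell^2R^3\le C\gamma_rR .
\end{align*}
Sum over $r$, use \eqref{Z} and $\ell R=c_1$, and take the maximum over $i$. This gives
\[
\Delta\le CR+Cc_1\Delta .
\]
Hence $\Delta\le CR$ if $c_1$ is small. On $\mathcal E$ we also have $|\E_jU_j|\le\sqrt2\,\ell$ for all $j$, because $\tau_0=T$. By \eqref{MS} and \eqref{close},
\[
\max_j\big|X_1+\dots+X_j-\big(B(2^J+t_j)-B(2^J)\big)\big|\le CR=(CC_1^2/c_1)\,\ell\La .
\]
This proves Proposition \ref{Coup}. \qed

\section{Lower bounds: proof of Theorem \ref{Lower}}
Let $\Psi$ be the standard normal tail function, and let $F^\eta$ be the $\eta$-neighborhood of a set $F$ of paths. We use the fact that $d_P(W_n,B)\ge\eta$ if $\bbP(W_n\in F)>\bbP(B\in F^\eta)+\eta$. Rows with small $n$ are filled with independent signs.

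\subsection{A perturbation of independent signs}
Let $\bbP_0$ be the uniform law of $(\epsilon_1,\dots,\epsilon_k)\in\{\pm1\}^k$, with expectation $\E^0$, and let $Z=k^{-1/2}\sum_i\epsilon_i$. For $z\ge1$ and $0<\delta\le1/4$ put
\[
b=\frac{\E^0[|Z|\one_{\{|Z|>z\}}]}{\E^0|Z|},\qquad \psi=\operatorname{sgn}(Z)\big(\one_{\{|Z|>z\}}-b\big),\qquad \bbP_1=(1+\delta\psi)\bbP_0 .
\]
Then $|\psi|\le1$ and $\E^0|\psi|\le2b$. The function $\psi$ is odd, invariant under permutations and orthogonal to $Z$. Hence $\bbP_1$ is a probability measure under which the $\epsilon_i$ are centered and orthonormal. Moreover,
\begin{equation}\label{tail}
\bbP_1(Z>z)=(1+\delta(1-b))\,\bbP_0(Z>z).
\end{equation}

Let the $n$-th row consist of $N=\lfloor n/k\rfloor$ independent strings with law $\bbP_1$, followed by independent signs. Then $\sig_{j,n}^2=j$, and all mixing coefficients vanish at lags $m\ge k$. Cut the row inside a string, and let $\psi_1,\psi_2$ be the $\bbP_0$-conditional expectations of $\psi$ given the two parts of that string. The joint law of past and future has density $1+g$ with respect to the product of its marginals, where
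\[
|g|=\Big|\frac{1+\delta\psi}{(1+\delta\psi_1)(1+\delta\psi_2)}-1\Big|\le C\delta(|\psi|+|\psi_1|+|\psi_2|).
\]
The $L^\infty$, $L^1$ and $L^2$ norms of $g$ bound $\phi$, $\al$ and $\rho$, respectively. Therefore
\begin{equation}\label{mix}
\phi_n(1)\le C\delta,\qquad \al_n(1)\le Cb,\qquad \rho_n(1)\le C\sqrt b .
\end{equation}

\subsection{Proof of (i)}
Fix a small $\delta$, and take $k=\lceil n^{3/(2a+3)}\rceil$ and $z=\sqrt{2a\ln k}$. By Cram\'er's moderate deviation theorem, $\bbP_0(Z>z)\sim\Psi(z)\asymp k^{-a}/z$. Together with $\bbP_0(|Z|>x)\le2e^{-x^2/2}$, this gives $b\le Ck^{-a}$. So \eqref{mix} yields the required mixing rates.

Let $F$ be the set of paths whose increment over $[ik/n,(i+1)k/n]$ exceeds $z\sqrt{k/n}$ for some $1\le i<N$. We have $N\Psi(z)\asymp z^{-1}\sqrt{k/n}\to0$. By \eqref{tail} and independence,
\[
\bbP(W_n\in F)\sim(1+\delta)N\Psi(z).
\]
For $\eta=cz^{-1}\sqrt{k/n}$, a union bound gives
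\[
\bbP(B\in F^\eta)\le N\Psi(z-2c/z)\sim e^{2c}N\Psi(z).
\]
If $c$ is small, the difference exceeds $\eta$ for large $n$. Finally, $\eta\asymp\sig_n^{-2a/(2a+3)}(\ln\sig_n)^{-1/2}$.

\subsection{Proof of (ii)}
Take $k=n$, $z=1$ and $\delta=n^{-a}/4$. By \eqref{mix}, $\phi(m)=O(m^{-a})$, and $\phi_n(1)\le\ve$ for large $n$. Since $b\to e^{-1/2}<1$, \eqref{tail} and the Berry--Esseen theorem give
\[
\bbP(W_n(1)>1)\ge\Psi(1)+cn^{-a}-Cn^{-1/2}.
\]
On the other hand, $\bbP(B(1)\ge1-\eta)\le\Psi(1)+\eta$. As $a<1/2$, we get $d_P(W_n,B)\ge c'n^{-a}=c'\sig_n^{-2a}$.

\subsection{Proof of (iii) and (iv)}
For (iii), take independent signs, $k=\lceil\frac14\ln n\rceil$ and $N=\lfloor n/k\rfloor$. Let $F$ be the set of paths whose increments over $[ik/n,(i+1)k/n]$, $1\le i<N$, are all at most $k/\sqrt n$. Then $W_n\in F$ always. For $\eta=k/(2\sqrt n)$ we have $\bbP(B\in F^\eta)\le(1-\Psi(2\sqrt k))^{N-1}\to0$.

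For (iv), put $y=n^{3/(2q+2)}$, so that $ny^{-q}=y/\sqrt n=\sig_n^{-w_q}$. Let the $\xi_{j,n}$ be iid and symmetric, with modulus $y$ with probability $y^{-q}$, and otherwise with the constant modulus that makes the variance $1$. Then $\E|\xi_{j,n}|^q\le2$, so $(H_q)$ holds. Let $F$ be the set of paths that have an increment of modulus at least $y/\sqrt n$ over some $[i/n,(i+1)/n]$, $1\le i<n$. Then $\bbP(W_n\in F)\sim\sig_n^{-w_q}$. For $\eta=\sig_n^{-w_q}/4$ we have $\bbP(B\in F^\eta)\le2n\Psi(y/2)=o(\eta)$. \qed

\section{Appendix: mixing inequalities}
Let $Y'$ be a function of $\{\zeta_{j,n}:j\le u\}$ and $Y$ a function of $\{\zeta_{j,n}:j\ge u+m\}$. Davydov's inequality \cite[Corollary A.2]{HH} and its dual form state that
\begin{equation}\label{Ia}
|\Cov(Y',Y)|\le8\al_n(m)^{1-\frac1s-\frac1p}\|Y'\|_s\|Y\|_p,\qquad \|\E_uY-\E Y\|_r\le8\al_n(m)^{\frac1r-\frac1p}\|Y\|_p,
\end{equation}
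for $1/s+1/p<1$ and $1<r<p$. By the definition of $\rho_n$,
\begin{equation}\label{Irho}
\|\E_uY-\E Y\|_2\le\rho_n(m)\|Y\|_2 .
\end{equation}
Finally, the difference between the conditional and the unconditional law of $Y$ has a variation measure of mass at most $2\phi_n(m)$, almost surely. That measure is dominated by the sum of the two laws. H\"older's inequality with respect to it gives
\begin{equation}\label{Iphi}
|\E_uY-\E Y|\le2\phi_n(m)^{1-1/p}\,\big\|\E_u|Y|^p\big\|_\infty^{1/p}.
\end{equation}

\end{document}
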